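# Light curve and shadow of a rotating regular black hole during its destruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regular black hole that is spun past its critical spin loses its horizon and releases the light it has absorbed. Ray tracing has indicated that the image then changes over a time of about $60M$, but the law behind this number and the accompanying burst were left undetermined. We solve the problem analytically near extremality, for a general mass function, spin history and inclination. A captured photon reappears at the next zero of a solution of $\ddot y+w(u)y=0$, where $w$ measures the spin excess, and its corotating energy is multiplied by a gain $G$ fixed by the same solution. For a thin shell, the transition time is $\omega^{-1}\arctan(\omega/\kappa)$, where $\omega$ and $\kappa$ measure the final and initial distances from extremality. For an extremal hole it diverges as the inverse square root of the added spin. The released luminosity is $(\dot E-\Omega\dot J)G^2+\Omega\dot JG$, where $\dot E$ and $\dot J$ are the absorbed fluxes, so it starts with a flash and then falls. We also obtain the time at which each point of the shadow opens, and explain why the prograde side opens faster.

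## 1. Introduction

Horizon-scale images of M87* [1] have made the dark centre of a black hole (BH) an object of measurement. In a regular black hole (RBH), the horizon hides no curvature singularity, so cosmic censorship gives no reason for it to be permanent. Beyond a critical spin $a_c$, a rotating RBH becomes a horizonless superspinar. Eichhorn and Held [2] compared stationary images on the two sides of this threshold and found that the shadow lights up discontinuously.

Fauzi, Ramadhan, Sulaksono and Hasanuddin [3] followed the transition in time. They raised the spin of an extremal Ghosh BH [4] by $\delta$ with a thin shell and traced rays numerically. The shadow dissolved from the centre, faster on one side, within about $60M$, and more slowly for smaller $\delta$. From this they estimated that the transition is observable for masses near $10^{10}M_\odot$. They also anticipated a burst of trapped light, but left its calculation open.

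Several ingredients of the problem are known in spherical symmetry. Frolov and Zelnikov [5] introduced a gain function for radial rays in a nonsingular BH of finite lifetime. Cardoso, Costa, Natário and Zhong [6] showed that the inner horizon amplifies trapped radiation exponentially, and Arrechea *et al.* [7] computed the resulting waveforms numerically. Frequency shifts caused by a changing geometry have been included in images of collapse and accretion [8, 9]. A dispersal time that scales as the inverse square root of the distance from extremality occurs in charged collapse [10]. With rotation, a stationary Kerr-like wormhole has been found numerically to stay dark for a long time before it glows [11]. To our knowledge, none of these works gives the time-dependent image or the light curve of a rotating BH that loses its horizon.

In this work we derive both, in the limit where the spin stays close to $a_c$. The difficulty is that a varying spin destroys the conservation of the photon energy and of the Carter constant. We show that the whole effect on a nonradial ray is nevertheless described by one linear oscillator. This replaces the value $60M$ by a formula, and it covers nonextremal initial states and gradual spin-up as well. It also shows that the released light is strongly blueshifted, an effect absent from the redshift factor of Ref. [3].

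Section 2 describes the spacetime, and Sec. 3 gives the law for the release of a photon. Section 4 derives the transition time and the luminosity, and Sec. 5 the image. We summarize in Sec. 6. The error estimates are in Appendix A, and an exact solution at finite $\delta$ is in Appendix B.

## 2. Regular black holes near the critical spin

### 2.1 The spacetime

We use the metric of Ref. [3], with advanced time $u$ and spin $a=a(u)$:

$$
\begin{aligned}
ds^2={}&-\Big(1-\frac{2mr}{\Sigma}\Big)du^2+2\,du\,dr+\Sigma\,d\theta^2-2a\sin^2\theta\,dr\,d\varphi\\
&-\frac{4amr}{\Sigma}\sin^2\theta\,du\,d\varphi+\frac{\mathcal A}{\Sigma}\sin^2\theta\,d\varphi^2 .
\end{aligned}\tag{1}
$$

Here $\Sigma=r^2+a^2\cos^2\theta$, $\Xi=r^2+a^2-2rm(r)$ and $\mathcal A=(r^2+a^2)^2-\Xi a^2\sin^2\theta$. The mass function is smooth and nonnegative, with $m(0)=0$ and $m\to M$ at infinity. As in Ref. [3], the core is transparent, and a ray that reaches $r=0$ continues outward with $\theta\to\pi-\theta$.

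We assume that for some $a_c>0$ the function $\Xi_c=\Xi|_{a=a_c}$ is positive except for one double zero $r_e$. We define

$$
\beta=\tfrac12\Xi_c''(r_e)>0,\qquad \rho^2=r_e^2+a_c^2,\qquad \Omega=a_c/\rho^2 .\tag{2}
$$

The Ghosh function $m=Me^{-k/r}$ satisfies these assumptions for $0<k<2M/e$. With $k/M=z(1+z)e^{-z}$ and $0<z<1$, the equations $\Xi_c=\Xi_c'=0$ give

$$
r_e=M(1+z)e^{-z},\qquad a_c^2=\frac{1-z}{1+z}\,r_e^2,\qquad \rho^2=\frac{2r_e^2}{1+z},\qquad \beta=1-\frac{z^2}{1+z}.\tag{3}
$$

### 2.2 Spin histories

The spin will enter only through

$$
w(u)=\frac{\beta\,[a(u)^2-a_c^2]}{4\rho^4}.\tag{4}
$$

We consider families of histories

$$
w(u)=\epsilon^2W_\epsilon(\tau),\qquad \tau=\epsilon u,\qquad \epsilon M\to0 .\tag{5}
$$

The functions $W_\epsilon$ are smooth, uniformly bounded on bounded intervals, and converge locally in $L^1$ to a function $W$. We call a time $\tau$ *quiet* if $dW_\epsilon/d\tau$ is uniformly bounded near it.

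A shell of thickness much less than $1/\epsilon$, centred on $u=0$, corresponds to a step function $W$. For the sigmoid profile of Ref. [3], every $\tau\neq0$ is then quiet. For smooth slow spin-up, with $W_\epsilon\to W$ in $C^1$, all times are quiet.

## 3. Null geodesics

Write $E=-p_u$ and $L=p_\varphi$. Inverting Eq. (1) and multiplying by $\Sigma$ gives the Hamiltonian constraint

$$
2H=\Xi p_r^2-2Pp_r+K=0,\tag{6}
$$

where

$$
P=(r^2+a^2)E-aL,\qquad K=p_\theta^2+\Big(aE\sin\theta-\frac{L}{\sin\theta}\Big)^2 .
$$

In the associated Mino parameter $\lambda$,

$$
\frac{dr}{d\lambda}=\Xi p_r-P,\qquad
\frac{du}{d\lambda}=(r^2+a^2)p_r+aL-a^2E\sin^2\theta,\qquad
\frac{dp_r}{d\lambda}=-\tfrac12\Xi'p_r^2+2rEp_r .\tag{7}
$$

Only $L$ is conserved in general. Also $g^{uu}=a^2\sin^2\theta/\Sigma$, so the surfaces of constant $u$ are timelike off the axis, and $u$ need not increase along every ray.

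### 3.1 The extremal spacetime

For $a\equiv a_c$, both $E$ and $K$ are conserved [12], and $(dr/d\lambda)^2=R\equiv P^2-\Xi_cK$. A ray that falls through the horizon has positive corotating energy,

$$
\chi\equiv E-\Omega L=P(r_e)/\rho^2>0 .
$$

We call such a ray *regular* if it then meets a simple zero of $R$ at $r>0$, or reaches $r=0$ with $R(0)>0$. In the second case $\cos\theta\neq0$, so it avoids the ring. The remaining rays form a set of measure zero, which we leave out.

A regular ray turns around and approaches $r_e$ from inside. This takes infinite $u$ but finite $\lambda$, so $(\theta,p_\theta)$ has a limit $(\theta_s,p_s)$.

We also need a criterion for escape. At fixed $(\theta,p_\theta,L)$, the function $R$ is quadratic in $E$, with leading coefficient $\mathcal A>0$. Since $R\le0$ when $P=0$, the conditions $R>0$ and $P>0$ hold precisely when $E$ exceeds the larger root,

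$$
V(r)=\frac{2a_c\,rm\,L+\sqrt{\Xi_c\,(\mathcal A\,p_\theta^2+\Sigma^2L^2/\sin^2\theta)}}{\mathcal A}.\tag{8}
$$

Apart from marginal cases, a ray therefore connects the horizon with infinity if and only if

$$
E>V_*(\theta,p_\theta,L)\equiv\sup_{r\ge r_e}V(r).\tag{9}
$$

We call such rays *unconfined*. The test may be applied at any point of the angular motion. The function $V_*$ is homogeneous of degree one in $(p_\theta,L)$. Since $V(r_e)=\Omega L$ and $V(\infty)=0$, it satisfies $V_*\ge\max(\Omega L,0)$.

### 3.2 The dynamical spacetime

A captured ray spends most of its time moving outward in the throat, where $x=r-r_e$ is small and $p_r$ is large. The leading terms of Eqs. (6) and (7) there are

$$
\frac{dx}{du}\simeq\frac{\beta x^2}{2\rho^2}+\frac{2\rho^2}{\beta}w,\qquad
\frac{d\ln p_r}{du}\simeq-\frac{\beta x}{\rho^2},\qquad
\chi\simeq\frac{\Xi p_r}{2\rho^2}.
$$

The first is a Riccati equation. The standard substitution $x=-(2\rho^2/\beta)\,\dot y/y$ turns the three relations into

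$$
\ddot y+wy=0,\qquad p_r\propto y^2,\qquad \chi\propto\dot y^2+wy^2 .\tag{10}
$$

The ray enters and leaves the throat at consecutive zeros of $y$. For constant $w$, the ratio of two solutions gives the familiar maps between Poincaré, thermal and global time in AdS$_2$ [13].

The neglected terms become important near the zeros of $y$. Appendix A controls them and proves the following statement.

**Release law.** *Let $y$ solve $y''+W(\tau)y=0$ with $y(\tau_1)=0$ and $y'(\tau_1)=1$. Suppose that it has a next zero $\tau_2$, and that $\tau_1$ and $\tau_2$ are quiet. As $\epsilon\to0$, a regular ray that falls through $r_e$ at $u=\tau_1/\epsilon$ re-emerges at $u=[\tau_2+o(1)]/\epsilon$. It then follows the outgoing geodesic of the extremal BH that starts from $r_e$ with data $(\theta_s,p_s,L)$ and energy*

$$
E_{\rm out}=\Omega L+G\,(E_{\rm in}-\Omega L),\qquad G=y'(\tau_2)^2 .\tag{11}
$$

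*The convergence is uniform on compact sets of regular rays, and the law may also be applied backward in time.*

Thus neither the release time nor the gain depends on the constants of the ray.

Two further properties follow from the oscillator equation. First, $v=\partial y/\partial\tau_1$ is another solution, with $v(\tau_1)=-1$. The Wronskian gives $v(\tau_2)y'(\tau_2)=-1$. Differentiating $y(\tau_2)=0$ with respect to $\tau_1$ then yields

$$
\frac{d\tau_1}{d\tau_2}=G .\tag{12}
$$

For radial rays in spherical symmetry, this relation between gain and time compression is known [5]. With rotation, $G$ multiplies the corotating energy.

Second, $d(y'^2+Wy^2)=y^2\,dW$. Hence $G\ge1$ whenever the spin is nondecreasing.

## 4. Release of the trapped light

All formulas in this section and the next refer to the limit (5). The time $t$ is that of an observer at a fixed large radius, with the constant travel time subtracted. The part of the travel time that depends on the ray is $o(1/\epsilon)$, so $t$ may be identified with $\tau_2/\epsilon$.

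### 4.1 Transition time

Let a thin shell change the spin from $a_0\le a_c$ to $a_1>a_c$. Then $w=-\kappa^2$ for $u<0$ and $w=\omega^2$ for $u>0$, with

$$
\kappa=\frac{\sqrt{\beta(a_c^2-a_0^2)}}{2\rho^2},\qquad
\omega=\frac{\sqrt{\beta(a_1^2-a_c^2)}}{2\rho^2}.\tag{13}
$$

To leading order, $2\kappa$ is the initial surface gravity.

A photon captured at $u=-T$ has $y=\kappa^{-1}\sinh\kappa(u+T)$ before the shell. After the shell,

$$
y=\frac{\sinh\kappa T}{\kappa}\cos\omega u+\frac{\cosh\kappa T}{\omega}\sin\omega u .
$$

With $t_f=\pi/\omega$, its release time and gain are given by

$$
\tan\omega(t_f-t)=\frac{\omega}{\kappa}\tanh\kappa T,\qquad
G=\cosh^2\kappa T+\frac{\omega^2}{\kappa^2}\sinh^2\kappa T .\tag{14}
$$

As $T$ decreases from infinity to zero, $t$ increases from $t_{\rm on}=t_f-\Delta t$ to $t_f$, where

$$
\boxed{\ \Delta t=\frac1\omega\arctan\frac{\omega}{\kappa}\ }\tag{15}
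$$

Eliminating $T$ from Eq. (14) gives

$$
s(t)\equiv\frac1G=1-\frac{\sin^2\omega(t_f-t)}{\sin^2\omega\Delta t},\qquad t_{\rm on}<t\le t_f .\tag{16}
$$

The shadow therefore stays dark until $t_{\rm on}$. The absorbed light then comes out in the order in which it entered, within the time $\Delta t$. Photons that enter after the shell have $G=1$ and a fixed delay $\pi/\omega$, so the image is stationary for $t>t_f$.

For the scenario of Ref. [3], $a_0=a_c$ and $a_1=a_c+\delta$. Then

$$
t_{\rm on}=\Delta t=\frac{\pi\rho^2}{\sqrt{\beta\,\delta\,(2a_c+\delta)}},\qquad s=\sin^2\omega(t-t_{\rm on}).\tag{17}
$$

For $k=0.01M$, Eqs. (3) and (17) give:

| $\delta/M$ | $5\times10^{-2}$ | $10^{-2}$ | $5\times10^{-3}$ | $10^{-3}$ | $10^{-6}$ |
|---|---|---|---|---|---|
| $\Delta t/M$ | 20 | 44 | 62 | 140 | 4400 |

The value $60M$ reported in Ref. [3] corresponds to the smallest $\delta$ used there, $5\times10^{-3}M$. The later onset observed there for smaller $\delta$ is also explained. This comparison tests only the leading order: on the axis, the correction is about $20\%$ at that value of $\delta$ (Appendix B).

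Gradual spin-up is treated in the same way. If $a=a_c+\dot a\,u$ with constant $\dot a\ll1$, we choose $\epsilon^3=\beta a_c\dot a/2\rho^4$, so that $W=\tau$. As $\tau_1\to-\infty$, the solution vanishing at $\tau_1$ becomes proportional to $\mathrm{Ai}(-\tau)$, whose first zero is $2.338$. By Eq. (12) this is the earliest release time, so

$$
t_{\rm on}=2.338\left(\frac{2\rho^4}{\beta a_c\dot a}\right)^{1/3}.\tag{18}
$$

The discontinuous lighting-up of Ref. [2] is therefore seen after a delay proportional to $\dot a^{-1/3}$.

### 4.2 Luminosity

Consider a steady, optically thin source at a finite distance outside $r_e$. Let $d\dot N$ be the rate at which its photons cross the horizon, restricted to a compact set of regular rays. The absorbed fluxes are $\dot E=\int E\,d\dot N$ and $\dot J=\int L\,d\dot N$, and $\dot E-\Omega\dot J=\int\chi\,d\dot N>0$.

Suppose first that these photons are unconfined. This holds for all light emitted beyond the outermost spherical photon orbit, because a confining barrier would require a local maximum of $V$ farther out.

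For nondecreasing spin, $E_{\rm out}\ge E_{\rm in}>V_*(\theta_s,p_s,L)$, so every released photon escapes. By Eq. (12), the photons arrive $G$ times faster than they were absorbed. Multiplying this rate by the energy (11) gives the released luminosity, summed over all directions:

$$
\boxed{\ \mathcal L(t)=(\dot E-\Omega\dot J)\,G^2+\Omega\dot J\,G\ }\tag{19}
$$

It adds to the steady luminosity of the light that never entered the hole. For an extremal BH destroyed by a shell,

$$
\mathcal L(t)=\frac{\dot E-\Omega\dot J}{\sin^4\omega(t-t_{\rm on})}+\frac{\Omega\dot J}{\sin^2\omega(t-t_{\rm on})},\qquad t_{\rm on}<t\le t_f .\tag{20}
$$

A disk close to the horizon also emits confined photons. After a shell the spacetime is stationary, so those that fail the test (9) on release remain trapped. Equation (19) is then replaced by

$$
\mathcal L=G\int(\Omega L+G\chi)\,\Theta(\Omega L+G\chi-V_*)\,d\dot N,\tag{21}
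$$

where $\Theta$ is the unit step function.

Since $V_*\ge0$ and $\chi>0$, each contribution to Eq. (21) is nonnegative and nondecreasing in $G$. By Eq. (16), $G$ decreases with time. Thus, **for any steady source, the released luminosity decreases throughout the transition**. At the onset, $\mathcal L/G^2\to\dot E-\Omega\dot J$. The flash decays as $(t-t_{\rm on})^{-4}$ for an extremal BH and as $(t-t_{\rm on})^{-2}$ for a nonextremal one. These are statements about the total luminosity, so they involve no assumption about angular resolution.

The divergence at $t_{\rm on}$ is cut off by the age $T_0$ of the source. For unconfined light, Eqs. (14) and (19) with $|dT|=G\,dt$ give the total energy

$$
\int\mathcal L\,dt=\dot E\,T_0+(\dot E-\Omega\dot J)(\omega^2+\kappa^2)\,\frac{\sinh2\kappa T_0-2\kappa T_0}{4\kappa^3}.\tag{22}
$$

For $\kappa T_0\gg1$ this has the exponential growth found in spherical symmetry [5, 6]. At extremality the second term becomes $(\dot E-\Omega\dot J)\,\omega^2T_0^3/3$.

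## 5. Imaging the destruction

### 5.1 Opening of the shadow

We return to the thin shell. For an observer at inclination $\theta_o$, the screen point $(X,Y)$ corresponds to a ray with $E=1$, $L=\ell\equiv-X\sin\theta_o$ and $p_\theta=Y$ [14]. The initial shadow is the set $\mathcal D$ on which $V_*<1$. Points outside it do not change in the limit (5).

For a point of $\mathcal D$, follow the extremal geodesic back to $r_e$. This takes the Mino time $\Lambda=\int_{r_e}^\infty dr/\sqrt R$ and determines $(\theta_s,p_s)$, independently of $t$. For $t<t_{\rm on}$, the relevant solution $y$ has no earlier zero, and the ray remains in the throat. For $t>t_{\rm on}$, Eq. (11) shows that the ray fell into the hole with energy

$$
E_{\rm in}=s+(1-s)\,\Omega\ell .\tag{23}
$$

Following Ref. [3], we call the point *open* if its ray can be traced back to large distances. By Eq. (9), this happens precisely when

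$$
\boxed{\ s(t)>s_*(X,Y)\equiv\frac{V_*(\theta_s,p_s,\ell)-\Omega\ell}{1-\Omega\ell}\ }\tag{24}
$$

Since $\Omega\ell\le V_*<1$, we have $0\le s_*<1$. Each point therefore opens once and stays open. For an extremal BH it opens at $t=t_{\rm on}+\omega^{-1}\arcsin\sqrt{s_*}$.

Rays with $0<s<s_*$ pass through the interior but, traced backward, are turned back by the outer barrier. They are the rays of category (ii) found numerically in Ref. [3].

Equation (24) has a simple geometric form. By homogeneity of $V_*$, a ray is open when $(\bar\ell,\bar p)=(\ell,p_s)/E_{\rm in}$ lies in the shadow for inclination $\theta_s$. Solving for $(\ell,p_s)$ gives

$$
(\ell,p_s)=\frac{s\,(\bar\ell,\bar p)}{1-(1-s)\,\Omega\bar\ell}.\tag{25}
$$

In these variables the open region is a projective image of the original shadow, and it grows from the origin. The prograde side, $\bar\ell>0$, is contracted less than the retrograde side. This accounts for the one-sided dissolution in Ref. [3].

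The map (25) fixes the line $\Omega\ell=1$. If the extremal shadow has a straight edge on this line [14], the whole triangle between that edge and the origin has $s_*=0$ and opens at once.

### 5.2 Shadow area

Let $\mathcal H(t)$ be the remaining shadow area and $\mathcal H_0$ its initial value. The measure on screen points and viewing directions is

$$
\sin\theta_o\,d\theta_o\,dX\,dY=d\ell\,d\theta\,dp_\theta .
$$

Transport from the observer to $r_e$ preserves this measure. Indeed, at fixed $\ell$ it is the Hamiltonian flow of $K/2$ for a time $\Lambda$ that depends only on $K$. The Jacobian of Eq. (25) is $s^2[1-(1-s)\Omega\bar\ell]^{-3}$. Averaging over viewing directions, we obtain

$$
\langle\mathcal H_0-\mathcal H\rangle=\left\langle\int_{\mathcal D}\frac{s^2\,dX\,dY}{[1-(1-s)\,\Omega\ell]^3}\right\rangle .\tag{26}
$$

For a face-on observer no average is needed. Here $\ell=0$ and $E_{\rm in}=s$. With $b^2=X^2+Y^2$, the ingoing ray has

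$$
K=b^2-(1-s^2)\,a_c^2\sin^2\theta_s .
$$

It is unconfined when $K<s^2b_c^2$, where $b_c^2=\min_{r>r_e}(r^2+a_c^2)^2/\Xi_c$ is the squared radius of the shadow. Since $0\le\sin^2\theta_s\le1$,

$$
(1-s^2)\Big(1-\frac{a_c^2}{b_c^2}\Big)\le\frac{\mathcal H}{\mathcal H_0}\le1-s^2 .\tag{27}
$$

For $k\to0$ we have $b_c=2(1+\sqrt2)M$. The face-on shadow of an extremal BH then obeys $\mathcal H/\mathcal H_0=1-\sin^4\omega(t-t_{\rm on})$ to within $4.3\%$.

### 5.3 Intensity

Let a thin disk have emitted intensity $I_e(r)$ and four-velocity $v^\mu$. Conservation of $I_\nu/\nu^3$ gives the bolometric intensity in $\mathcal D$ for $t>t_{\rm on}$:

$$
I(X,Y,t)=I_{\rm BH}(X,Y)+\sum_n\frac{I_e(r_n)}{\big(E_{\rm in}v^t-\ell\,v^\phi\big)^4}.\tag{28}
$$

Here $I_{\rm BH}$ is the stationary image of the extremal BH. The sum runs over the disk crossings, before capture, of the extremal geodesic with data $(E_{\rm in},\ell,\theta_s,p_s)$. The whole sequence of images is thus determined by geodesics of one stationary spacetime and by the single function $s(t)$.

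The redshift factor $(v^t+k_\phi v^\phi/k_t)^{-1}$ of Ref. [3] presupposes that $k_t$ is conserved. Evaluated at the emitter, it omits a factor $E_{\rm in}^{-4}$ from each term of the sum. For $\ell=0$ this factor is $s^{-4}$, which equals $16$ halfway through the extremal transition. It does not become small as $\delta\to0$.

As a check, take a uniform background of unit intensity, for which $I=E_{\rm in}^{-4}$ on the open region. Inserting this weight in Eq. (26) turns the integrand into $G^2(1-\Omega\ell)+G\,\Omega\ell$. This reproduces Eq. (19), which we obtained by counting photons.

### 5.4 Which masses allow an observation?

For $k\to0$ and small $\delta$, Eq. (17) reads $\Delta t=\sqrt2\,\pi M\sqrt{M/\delta}$. The criterion of Ref. [3] is that five images, each taking one week, fit within the transition. It becomes

$$
M\gtrsim1.4\times10^{11}\,\sqrt{\delta/M}\;M_\odot .\tag{29}
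$$

For $\delta/M=5\times10^{-3}$ this gives the $10^{10}M_\odot$ found there, but there is no fixed mass threshold. The mass of M87* suffices for $\delta/M\lesssim2\times10^{-3}$, and that of Sgr A* for $\delta/M\lesssim10^{-9}$. For a nonextremal initial state, Eq. (15) gives $\Delta t<1/\kappa$, so a long transition also requires a small initial surface gravity.

## 6. Summary

We have determined how light leaves a rotating RBH whose spin crosses the critical value while staying close to it. The release time and energy of every regular ray follow from the oscillator (10). This gives the transition time (15), the light curve (19), the opening criterion (24) and the image (28). The mass function enters the time dependence only through $\beta$, $\rho$ and $a_c$.

The results explain the duration, onset and asymmetry seen in Ref. [3], and they change the expected signal. After a dark interval, the luminosity rises abruptly and then approaches its final value from above.

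The results are asymptotic in $\epsilon M$. We have not shown uniformity near critical rays or as $t\to t_{\rm on}$, and we have not treated emission from the throat or the interior. As in Ref. [3], the metric is prescribed, and we do not claim that physical matter can overspin a BH. We have used geometric optics and neglected backreaction, which requires the energy (22) to be small compared with the spin excess. The response of the geometry to the flash of an old BH remains an open problem.

## Appendix A. Proof of the release law

Set $M=1$, $x=r-r_e$ and $\eta=|x|+\epsilon$. Fix a small $x_0>0$ and take $\epsilon\ll x_0$. The constants in $O(\cdot)$ and $\asymp$ are independent of $\epsilon$ and $x_0$, while $o(1)$ refers to $\epsilon\to0$ at fixed $x_0$. Define

$$
\xi=\epsilon\sqrt{p_r},\qquad \zeta=-\frac{\beta x}{2\rho^2}\sqrt{p_r},\qquad C=\sqrt{\frac{\beta\chi_{\rm in}}{2\rho^2}} .\tag{A.1}
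$$

We show that $(\xi,\zeta)$ follows $C(y,y')$ across the entire throat.

**The interior.** In the extremal spacetime, the ingoing branch $p_r=K/(P+\sqrt R)$ is smooth at $r_e$. A regular ray reaches $x=-x_0$, moving outward, after finite intervals of $\lambda$ and $u$ and with bounded momenta. Since $\tau_1$ is quiet, $a-a_c=O(\epsilon^2)$ and $da/du=O(\epsilon^3)$ on this segment. The actual ray converges to the extremal one by continuous dependence for ordinary differential equations.

At $x=-x_0$ the extremal ray has

$$
p_r=\frac{P+\sqrt R}{\Xi_c}=\frac{2\rho^2\chi_{\rm in}}{\beta x_0^2}\,[1+O(x_0)],
$$

and its remaining Mino time to $r_e$ is $O(x_0)$. The actual ray therefore enters the throat with

$$
\tau=\tau_1+o(1),\qquad (\xi,\zeta,\theta,p_\theta)=(0,C,\theta_s,p_s)+O(x_0)+o(1).\tag{A.2}
$$

**The throat.** Choose $d>0$ so that $\tau_1$ and $\tau_2$ are the only zeros of $y$ in $[\tau_1-d,\tau_2+d]$. On this interval, $C(y,y')$ lies strictly inside some fixed annulus about the origin. We follow the ray as long as all of the following hold:

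1. $\tau\le\tau_2+d$ and $|x|\le x_0$;
2. $(\xi,\zeta)$ lies in the annulus;
3. $j^2\equiv p_\theta^2+L^2/\sin^2\theta$ exceeds its initial value by at most one.

Condition 2 and Eq. (A.1) give $p_r\asymp\eta^{-2}$. Moreover,

$$
\Xi=\beta x^2+\frac{4\rho^4}{\beta}w+O(\eta^3),\qquad \Xi'=2\beta x+O(\eta^2),\tag{A.3}
$$

so $\Xi p_r$ is bounded. Dividing the constraint (6) by $p_r$ gives

$$
\frac{a^2\sin^2\theta}{p_r}E^2-2\Big(r^2+a^2+\frac{aL}{p_r}\Big)E+\Xi p_r+2aL+\frac{j^2}{p_r}=0 .
$$

For small $x_0$, this equation has one bounded root, and any other root is at least of order $p_r$. The energy starts on the bounded root and stays on it by continuity. Thus $E$ and $K$ are bounded, however rapidly $a(u)$ varies. It follows that $2P=\Xi p_r+O(\eta^2)$, and hence

$$
E-\Omega L=\frac{2\rho^2}{\beta}\,(\zeta^2+W_\epsilon\xi^2)+O(\eta).\tag{A.4}
$$

Equation (7) now gives $du/d\lambda=\rho^2p_r[1+O(\eta)]>0$, so $u$ can be used as the parameter. It also gives

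$$
\frac{dx}{du}=\frac{\beta x^2}{2\rho^2}+\frac{2\rho^2}{\beta}w+O(\eta^3),\qquad
\frac{d\ln p_r}{du}=-\frac{\beta x}{\rho^2}+O(\eta^2).\tag{A.5}
$$

Differentiating Eq. (A.1), and using $\sqrt{p_r}\asymp1/\eta$ and $\eta\ge\epsilon$, we find

$$
\frac{d\xi}{d\tau}=\zeta+O(\eta^2/\epsilon),\qquad
\frac{d\zeta}{d\tau}=-W_\epsilon\,\xi+O(\eta^2/\epsilon).\tag{A.6}
$$

The errors are large near the ends of the throat, but their integral is small. For small $x_0$, Eq. (A.5) implies $dx/du\ge c_1\eta^2-c_2\epsilon^2$ with positive constants $c_1$ and $c_2$. The net change of $x$ is at most $2x_0$, and the range of $u$ is $O(1/\epsilon)$. Therefore

$$
\int\frac{\eta^2}{\epsilon}\,d\tau=\int\eta^2\,du=O(x_0+\epsilon)=O(x_0).\tag{A.7}
$$

Grönwall's inequality, with Eq. (A.2) and the $L^1$ convergence of $W_\epsilon$, now yields

$$
(\xi,\zeta)=C\,(y,y')+O(x_0)+o(1).\tag{A.8}
$$

Since $d\lambda\asymp\eta^2du$, Eq. (A.7) also shows that the elapsed Mino time is $O(x_0)$. Up to a rotation about the axis, the angular motion is that of a particle on the unit sphere in the potential $\frac12a^2E^2\sin^2\theta$. The force is bounded, so the angular data change by $O(x_0)$. For small $x_0$, and then small $\epsilon$, conditions 2 and 3 therefore cannot fail first.

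**The exit.** The ray cannot leave through $x=-x_0$, where $dx/du>0$. Nor can it remain until $\tau_2+d$, because $\xi>0$ and $y(\tau_2+d)<0$ would contradict Eq. (A.8). It therefore reaches $x=x_0$.

There $\xi=O(\epsilon/x_0)$ and $\zeta<0$. By Eq. (A.8), this is possible only near the zero of $y$ with negative slope, so $\tau=\tau_2+O(x_0)+o(1)$. Equation (A.4) then gives

$$
E-\Omega L=y'(\tau_2)^2\,\chi_{\rm in}+O(x_0)+o(1).
$$

Since $\tau_2$ is quiet, the subsequent motion converges to an extremal geodesic, as in the interior. Its data differ by $O(x_0)$ from those in the release law. The ray itself does not depend on $x_0$, so letting $\epsilon\to0$ and then $x_0\to0$ proves the law. All constants can be chosen uniformly on compact sets of regular rays.

The same estimates apply to an outgoing ray followed backward from $\tau_2$. If $y$ has a previous quiet zero, they give the inverse of Eq. (11). If $y$ has no previous zero, Eq. (A.8) keeps the ray in the throat on every bounded interval of earlier $\tau$. ∎

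## Appendix B. Exact solution on the axis

On the axis $K=0$, and Eq. (6) factorizes. Ingoing rays have $p_r=0$ and constant $u$. With $F=\Xi/(r^2+a^2)$, outgoing rays obey

$$
\frac{dr}{du}=\frac F2,\qquad E=\frac{Fp_r}{2},\qquad \frac{d\ln p_r}{du}=-\frac{F'}{2}.
$$

Hence $r$ and $p_r$ are continuous across a thin shell, for any $\delta$. Let $F_0$ and $F_1$ be the values of $F$ before and after the shell. A ray that meets the shell at $r_s$ has gain $F_1(r_s)/F_0(r_s)$, and it reaches the radius $r_o$ at $u=2\int_{r_s}^{r_o}dr/F_1$.

For an extremal initial state, $r_s$ runs from $r_e$, where the gain diverges, to $0$, where it equals one. The exact duration on the axis is therefore $\Delta t_{\rm axis}=2\int_0^{r_e}dr/F_1$. For $k\to0$, with $D=a_1^2-M^2$,

$$
\Delta t_{\rm axis}=\frac{4M^2}{\sqrt D}\arctan\frac{M}{\sqrt D}+2M\ln\frac{D}{M^2+D}+2M .\tag{B.1}
$$

Its leading term, $2\pi M^2/\sqrt D$, agrees with Eq. (17). The relative correction is of order $\sqrt{\delta/M}\,\ln(M/\delta)$. For $D=0.01M^2$, Eq. (B.1) gives $51.6M$, while the leading term is $62.8M$.
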